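\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\mathrm{LD}}
\newcommand{\fp}{\mathrm{FP}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Bin}{Bin}

\title{A Short Proof of the Equivalence between Franz--Parisi and Low-Degree Hardness}
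\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Franz--Parisi criterion and the low-degree likelihood ratio are two predictors of computational hardness in high-dimensional testing. Bandeira, El Alaoui, Hopkins, Schramm, Wein and Zadik proved that they are equivalent for Gaussian additive models. We give a short proof of this theorem. The harder direction comes down to one elementary inequality, which compares cutting off the exponential function at $|x|=D$ with cutting off its Taylor series at degree $D$. The resulting bound is stronger than the original: its conclusion has no loss in the signal-to-noise ratio, and its error is exponentially small in $D$. We also give short proofs of the same authors' theorem for planted sparse models and of their sharp detection threshold for sparse linear regression.
\end{abstract}

\maketitle
\tableofcontents

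\section{Introduction}

In many high-dimensional testing problems, a planted signal can be detected by exhaustive search long before any known efficient algorithm can detect it. Two traditions offer explanations for such gaps. One shows that low-degree polynomials of the data fail \cite{HS17,Hop18,KWB22}. The other, from statistical physics, studies a free energy as a function of the overlap with the signal \cite{FP95}.

Bandeira, El Alaoui, Hopkins, Schramm, Wein and Zadik \cite{BEH} built a bridge between the two. They introduced the \emph{Franz--Parisi (FP) criterion}, and their main theorem says that it is equivalent to \emph{low-degree (LD) hardness} in every Gaussian additive model. Their proof that FP-hardness implies LD-hardness is short. Their proof of the converse introduces a third signal-to-noise ratio between the two in the statement, and compares the exponential with its Taylor polynomial separately on four ranges of the overlap.

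\paragraph{\bf Main Contributions}
We prove the equivalence at full strength (Theorems~\ref{thm:easy} and~\ref{thm:hard}), with no intermediate signal-to-noise ratio and no division into ranges. The converse rests on the inequality
\[
\left|\,\Ind_{|x|\le D}\,e^x-\sum_{d=0}^D\frac{x^d}{d!}\,\right|\le\left(\frac{e|x|}{D}\right)^D\qquad(x\in\R),
\]
whose proof takes two lines. When $x$ is the rescaled overlap, the mean of the right side is at most $eD$ times the top-degree term of the low-degree norm. This one number bounds the error made in replacing one cutoff by the other, and it also places the Franz--Parisi window inside $[-D,D]$. The complete proof of the equivalence is in Sections~\ref{sec:gam} and~\ref{sec:pf-gam}.

The remaining sections, which are independent of that proof, shorten two further results of \cite{BEH}. The implication from FP to LD in planted sparse models (Theorem~\ref{thm:sparse}) reduces to Bessel's inequality. The threshold for sparse linear regression (Theorem~\ref{thm:reg}), which has the longest proof in \cite{BEH}, follows from one truncation and one Gaussian integral on the hard side, and from a coupling on the easy side. We do not revisit the Markov chain bounds or the counterexamples of \cite{BEH}. No result of that paper is used in our proofs.

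\subsection{Setting and Definitions}

We test a null distribution $\QQ$ on $\R^N$ against a mixture $\PP=\E_{u\sim\mu}\PP_u$, where the prior $\mu$ is a distribution on a Euclidean space. Throughout, $u$ and $v$ are independent draws from $\mu$ unless they are explicitly fixed. We assume that $\QQ$ has finite moments and that each likelihood ratio $L_u=d\PP_u/d\QQ$ exists and lies in $L^2(\QQ)$. We write $\ip{\cdot,\cdot}_\QQ$ and $\|\cdot\|_\QQ$ for the inner product and norm of this space, and $f^{\le D}$ for the orthogonal projection of $f$ onto polynomials of degree at most $D$.

\begin{definition}[Low-Degree Norm and Franz--Parisi Criterion]
Set
\[
\ld(D):=\E_{u,v}\ip{L_u^{\le D},L_v^{\le D}}_\QQ,
\qquad
\fp(D):=\E_{u,v}\left[\Ind_{|\ip{u,v}|\le\delta(D)}\,\ip{L_u,L_v}_\QQ\right],
\]
where $\delta(D):=\sup\{t\ge0:\Pr(|\ip{u,v}|\ge t)\ge e^{-D}\}$. A sequence of problems is \emph{LD-hard} if $\ld(D)=O(1)$, and \emph{FP-hard} if $\fp(D)=O(1)$, for the given sequence $D=D_n$.
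\end{definition}

Letting $t$ approach $\delta(D)$ from above and from below gives, for $D>0$,
\begin{equation}\label{eq:quantile}
\Pr\big(|\ip{u,v}|>\delta(D)\big)\le e^{-D}\le\Pr\big(|\ip{u,v}|\ge\delta(D)\big).
\end{equation}

\begin{definition}[Strong Detection and Weak Separation]
A sequence of tests achieves \emph{strong detection} if both error probabilities tend to $0$. A sequence of nonconstant polynomials $f$ \emph{weakly separates} $\PP$ and $\QQ$ if
\[
\sqrt{\max\{\Var_\PP f,\Var_\QQ f\}}=O\big(|\E_\PP f-\E_\QQ f|\big).
\]
\end{definition}

\subsection{Relation to Earlier Work}

The closest work is \cite{BEH}, and we cite its results by their arXiv numbering. Our proof of Theorem~\ref{thm:easy} is a condensed form of theirs. In the converse direction we keep their idea of bounding $\delta(D)$ by the $D$th moment of the overlap; what we replace is their pointwise comparison. Weighting the terms of a series by powers of a ratio, as we do in Lemma~\ref{lem:key}, is the classical device of Rankin and Chernoff. The formula for $\ld$ in Gaussian additive models is from \cite[Theorem~2.6]{KWB22}.

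The criterion is presented in the seminar notes \cite{KB25}, and later research has taken it in other directions. Chen, Misiakiewicz, Zadik and Zhang \cite{CMZZ25} relate an optimized version to statistical query hardness, and from there to low-degree hardness by way of \cite{BBH21}. Their results cover more models, but concern a modified criterion and allow losses in the sample size. Tsirkas, Wang and Zadik \cite{TWZ26} relate the monotonicity of the annealed potential to low-degree \emph{estimation}. We know of no earlier simplification of the proof in \cite{BEH}.

For sparse regression, the test we analyze and the idea of removing a rare event before bounding low-degree polynomials are both from \cite{BEH}; see \cite{Wei25} for other uses of such conditioning. We group the terms of a polynomial by the columns they involve. This is the Efron--Stein decomposition, whose use in low-degree bounds was proposed in \cite{Hop18} and developed in \cite{Kun24}. Our truncation is modeled on the classical analysis of sparse mixtures \cite{Ing97,DJ04,CW14}, which was carried over to information-theoretic bounds for regression in \cite{ITV10}. We apply it to all small subsets of the support at once.

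\section{The Gaussian Additive Model}\label{sec:gam}

\begin{definition}[Gaussian Additive Model]
Let $\lambda\ge0$ and let $\mu$ be a distribution on $\R^N$ with finite moments of all orders. The model is $\QQ=\cN(0,I_N)$ and $\PP_u=\cN(\lambda u,I_N)$.
\end{definition}

We write $\ld(D,\lambda)$ and $\fp(D,\lambda)$ to show the dependence on $\lambda$, and put
\[
x:=\lambda^2\ip{u,v},\qquad \exp^{\le D}(x):=\sum_{d=0}^D\frac{x^d}{d!}.
\]
Both predictors depend only on the law of $x$ and the size of the window. The following standard formulas are derived in Section~\ref{sec:basic}.

\begin{proposition}\label{prop:formulas}
In the Gaussian additive model,
\[
\fp(D,\lambda)=\E\left[\Ind_{|\ip{u,v}|\le\delta(D)}\,e^x\right],\qquad
\ld(D,\lambda)=\E\exp^{\le D}(x)=\sum_{d=0}^D\lambda^{2d}\,\frac{\E\ip{u,v}^d}{d!},
\]
and every term of the last sum is nonnegative.
\end{proposition}

\subsection{FP-LD Equivalence}

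The equivalence consists of the next two theorems. They contain Theorems~2.4 and~2.5 of \cite{BEH}, respectively.

\begin{theorem}[FP-hard implies LD-hard]\label{thm:easy}
In the Gaussian additive model, suppose that $\|u\|^2\le M$ on the support of $\mu$. For all $\lambda\ge0$ and odd $D\ge1$,
\[
\ld(D,\lambda)\le\fp(\tilde D,\lambda)+e^{-2D},\qquad\text{where }\tilde D:=D\big(2+\log(1+\lambda^2M)\big).
\]
\end{theorem}

\begin{theorem}[LD-hard implies FP-hard]\label{thm:hard}
In the Gaussian additive model, let $\eps\in(0,1)$ and $\lambda\ge0$, and let $D\ge2$ be even. If
\begin{equation}\label{eq:hyp}
\ld(D,(1+\eps)\lambda)\le\frac{(1+\eps)^D}{eD},
\end{equation}
then
\begin{equation}\label{eq:concl}
\fp(D,\lambda)\le\ld(D,\lambda)+(1+\eps)^{-D}.
\end{equation}
In particular, $\fp(D,\lambda)\le\ld(D,(1+\eps)\lambda)+\eps$ if also $D\ge D_0(\eps):=\log(1/\eps)/\log(1+\eps)$.
\end{theorem}

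The last sentence is the conclusion obtained in \cite{BEH}, where $D_0$ is left unspecified. Since \eqref{eq:hyp} holds for large $D$ whenever its left side is bounded, we have the following consequence.

\begin{corollary}
Fix $\eps\in(0,1)$. If $D\to\infty$ through even integers and $\ld(D,(1+\eps)\lambda)=O(1)$, then $\fp(D,\lambda)\le\ld(D,\lambda)+o(1)$.
\end{corollary}

We prove the first theorem now and the second in Section~\ref{sec:pf-hard}.

\begin{proof}[Proof of Theorem~\ref{thm:easy}]
We have $\exp^{\le D}(x)\le e^x$, because the Lagrange remainder $e^\xi x^{D+1}/(D+1)!$ is nonnegative for odd $D$. We also have $\exp^{\le D}(x)\le(1+|x|)^D\le(1+\lambda^2M)^D$. Use the first bound when $|\ip{u,v}|\le\delta(\tilde D)$ and the second otherwise. By Proposition~\ref{prop:formulas} and \eqref{eq:quantile},
\[
\ld(D,\lambda)\le\fp(\tilde D,\lambda)+e^{-\tilde D}(1+\lambda^2M)^D=\fp(\tilde D,\lambda)+e^{-2D}.\qedhere
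\]
\end{proof}

\section{Planted Sparse Models}\label{sec:sparse}

We turn to the second class of models in \cite{BEH}, where the signal alters only some of the coordinates.

\begin{assumption}[Planted Sparse Model]\label{assum:sparse}
The null $\QQ=\prod_{i=1}^NQ_i$ is a product measure, and each $u$ comes with a set $\Phi_u\subseteq[N]$. Under $Y\sim\PP_u$, each $Y_i$ with $i\notin\Phi_u$ has law $Q_i$ and is independent of all other coordinates. For all $u,v$, the marginals of $\PP_u$ and $\PP_v$ on $\Phi_u\cap\Phi_v$ agree.
\end{assumption}

In \cite{BEH} it is also assumed that polynomials are dense in $L^2(\QQ)$. We do not need this.

\subsection{FP-Hard Implies LD-Hard}

\begin{theorem}[{\cite[Theorem~3.7]{BEH}}]\label{thm:sparse}
Under Assumption~\ref{assum:sparse}, let $D\ge0$ be an integer and $M\ge1$. If $\|L_u^{\le D}\|_\QQ^2\le M$ on the support of $\mu$, then $\ld(D)\le\fp(D+\log M)+e^{-D}$.
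\end{theorem}

\begin{proof}
For $S\subseteq[N]$, let $E_S$ be conditional expectation given $Y_S$ under $\QQ$. This operator is self-adjoint and preserves the space of polynomials of degree at most $D$, so it commutes with $f\mapsto f^{\le D}$. In particular $L_u^{\le D}$, like $L_u$, depends only on $Y_{\Phi_u}$.

Fix $u,v$ and let $S=\Phi_u\cap\Phi_v$. Then $g:=E_SL_u=E_SL_v$ is the likelihood ratio of the common marginal on $S$. Under $\QQ$, the vectors $Y_{\Phi_u}$ and $Y_{\Phi_v}$ are independent given $Y_S$, so
\[
\ip{L_u^{\le D},L_v^{\le D}}_\QQ=\|g^{\le D}\|_\QQ^2\le\|g\|_\QQ^2=\ip{L_u,L_v}_\QQ.
\]
Use this bound when $|\ip{u,v}|\le\delta(D+\log M)$. The other pairs have probability at most $e^{-D}/M$, and for them the left side is at most $M$ by Cauchy--Schwarz.
\end{proof}

\subsection{Application: Sparse Linear Regression}

\begin{definition}[Sparse Linear Regression]\label{def:reg}
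The observation is $(X,Y)\in\R^{m\times n}\times\R^m$. Under $\QQ$ all entries are i.i.d.\ $\cN(0,1)$. Under $\PP_u$, the entries of $X$ are i.i.d.\ $\cN(0,1)$ and
\[
Y=(k+\sigma^2)^{-1/2}(Xu+W),
\]
where $\sigma>0$ and $W\sim\cN(0,\sigma^2I_m)$ is independent of $X$. The prior is uniform on the vectors in $\{0,1\}^n$ with exactly $k$ ones. For fixed $\theta\in(0,1)$ and $R>0$, we let $n\to\infty$ with
\[
k=n^{\theta+o(1)},\qquad\sigma^2=o(k),\qquad m=(1+o(1))R(1-\theta)k\log n.
\]
\end{definition}

\begin{theorem}\label{thm:reg}
In the model of Definition~\ref{def:reg}, let
\[
R_\ld(\theta)=\begin{cases}
2(1-\sqrt\theta)/(1+\sqrt\theta)&\text{if }\theta<1/4,\\
(1-2\theta)/(1-\theta)&\text{if }1/4\le\theta<1/2,\\
0&\text{if }\theta\ge1/2.
\end{cases}
\]
\begin{itemize}
\item[(a)] (Hard regime) If $R<R_\ld(\theta)$ and $0<\eps<1-R/R_\ld(\theta)$ is fixed, then no polynomial of degree at most $\eps k$ weakly separates $\PP$ and $\QQ$.
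\item[(b)] (Easy regime) If $R>R_\ld(\theta)$, then strong detection is possible in polynomial time.
\end{itemize}
\end{theorem}

This is \cite[Theorem~3.10]{BEH}, with the degree in (a) raised from $o(k)$ to $\eps k$. The proof is in Section~\ref{sec:pf-reg}.

\paragraph{\bf Proof techniques}
The original proof of (a) passes through the FP criterion of a conditioned model. It needs moment bounds for Hermite polynomials, hypergeometric tails, and a large deviation estimate for a tilted Wishart matrix. We avoid these by defining the good event directly in terms of likelihood ratios of small sets of columns. A single fractional moment then bounds both the probability that the event fails and the advantage that remains when it holds. In (b), the original proof estimates covariances between dependent test statistics. We add one auxiliary Gaussian variable, which reduces the count to a sum of independent indicators.

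\section{Proofs for the Gaussian Additive Model}\label{sec:pf-gam}

\subsection{Basic Facts}\label{sec:basic}

\begin{proof}[Proof of Proposition~\ref{prop:formulas}]
Let $H_\alpha$ be the orthonormal Hermite polynomials on $\R^N$. Their generating function is
\[
L_u(Y)=e^{\lambda\ip{u,Y}-\lambda^2\|u\|^2/2}=\sum_\alpha\frac{(\lambda u)^\alpha}{\sqrt{\alpha!}}H_\alpha(Y).
\]
By the multinomial theorem, the degree-$d$ parts of $L_u$ and $L_v$ have inner product
\[
\lambda^{2d}\sum_{|\alpha|=d}\frac{u^\alpha v^\alpha}{\alpha!}=\frac{x^d}{d!}.
\]
Summing over all $d$, or over $d\le D$, gives the two formulas. The mean of the left side is $\lambda^{2d}\sum_{|\alpha|=d}(\E u^\alpha)^2/\alpha!\ge0$.
\end{proof}

\begin{lemma}\label{lem:key}
For every integer $D\ge1$ and every real $x$,
\[
\left|\Ind_{|x|\le D}\,e^x-\exp^{\le D}(x)\right|\le(e|x|/D)^D.
\]
\end{lemma}

\begin{proof}
Up to sign, the difference is the sum of $x^d/d!$ over $d>D$ if $|x|\le D$, and over $d\le D$ if $|x|>D$. Every $d$ that occurs satisfies $(|x|/D)^d\le(|x|/D)^D$, so the absolute value is at most $(|x|/D)^D\sum_{d\ge0}D^d/d!=(e|x|/D)^D$.
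\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}: LD-Hard Implies FP-Hard}\label{sec:pf-hard}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $\eta:=\E(ex/D)^D$, and recall that $D$ is even. From $\log D!\le\log D+\int_1^D\log y\,dy$ we get $(e/D)^D\le eD/D!$. Keeping only the top term of $\ld(D,(1+\eps)\lambda)$ in Proposition~\ref{prop:formulas} and then using \eqref{eq:hyp},
\[
\eta\le eD\,\frac{\E x^D}{D!}\le eD\,\frac{\ld(D,(1+\eps)\lambda)}{(1+\eps)^{2D}}\le(1+\eps)^{-D}<1.
\]
Markov's inequality gives $\Pr(|x|>D)\le\eta e^{-D}<e^{-D}$, so $\lambda^2\delta(D)\le D$ by \eqref{eq:quantile}. Hence, by Lemma~\ref{lem:key},
\[
\fp(D,\lambda)\le\E\left[\Ind_{|x|\le D}\,e^x\right]\le\E\exp^{\le D}(x)+\eta=\ld(D,\lambda)+\eta.
\]
This proves \eqref{eq:concl}. The last assertion of the theorem follows because $\ld$ is nondecreasing in $\lambda$, by Proposition~\ref{prop:formulas}.
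\end{proof}

\section{Proofs for Sparse Regression}\label{sec:pf-reg}

Write $X_j$ for the $j$th column of $X$, and $X_S$ for the columns indexed by $S\subseteq[n]$. It is convenient to rescale the parameters to $r:=(1-\theta)R$ and
\[
r_*:=(1-\theta)R_\ld(\theta)=\begin{cases}2(1-\sqrt\theta)^2&\text{if }\theta<1/4,\\ \max\{1-2\theta,0\}&\text{if }\theta\ge1/4.\end{cases}
\]
Thus $m=(1+o(1))rk\log n$. Note that $Y\sim\cN(0,I_m)$ under $\QQ$ and under every $\PP_u$.

\subsection{Proof of Theorem~\ref{thm:reg}(a): Lower Bound}

For $1\le|S|\le k$, the law of $(X_S,Y)$ under $\PP_u$ is the same for all $u$ whose support contains $S$. Let $L_S$ be its likelihood ratio with respect to $\QQ$, and set
\[
p_S:=\Pr(S\subseteq\supp u),\qquad w_S:=p_SL_S.
\]
We regard $\PP$ as the joint law of $(u,X,Y)$. For every function $h\ge0$ of $(X_S,Y)$,
\begin{equation}\label{eq:change}
\E_\PP\left[\Ind_{S\subseteq\supp u}\,h\right]=\E_\QQ[w_Sh].
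\end{equation}

\begin{lemma}[Truncation]\label{lem:trunc}
Let $D\le k$ and $s\in[0,1]$, and put $\eta:=\sum_{1\le|S|\le D}\E_\QQ w_S^{1+s}$. Every polynomial $f$ of degree at most $D$ satisfies
\[
(1-\sqrt\eta)\,|\E_\PP f-\E_\QQ f|\le\sqrt\eta\left(\sqrt{\Var_\PP f}+2\sqrt{\Var_\QQ f}\right).
\]
\end{lemma}

\begin{proof}
Assume $\E_\QQ f=0$. Expand $f$ in Hermite polynomials, and let $f_S$ collect the terms in which the set of columns of $X$ that appear is exactly $S$. Then $f=\sum_{|S|\le D}f_S$ is an orthogonal decomposition in $L^2(\QQ)$, and integrating $f_S$ over any one column in $S$ gives zero. Since $f_\emptyset$ depends only on $Y$, it has mean zero and norm at most $\|f\|_\QQ$ under both measures. Put $g:=f-f_\emptyset$, so that $\E_\PP g=\E_\PP f$. All sums below run over $1\le|S|\le D$.

Let $A$ be the event that $w_S\le1$ for every $S\subseteq\supp u$ with $1\le|S|\le D$. By a union bound and \eqref{eq:change},
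\[
\PP(A^c)\le\sum_S\E_\QQ\left[w_S\Ind_{w_S>1}\right]\le\eta.
\]
Cauchy--Schwarz therefore gives
\[
\left|\E_\PP[g\Ind_{A^c}]\right|\le\sqrt{\eta\,\E_\PP g^2}\le\sqrt\eta\left(|\E_\PP f|+\sqrt{\Var_\PP f}+\|f\|_\QQ\right).
\]
Given $u$, a column outside $\supp u$ is standard Gaussian and is independent of $Y$ and the other columns, and $A$ does not involve it. So $\E_{\PP_u}[f_S\Ind_A]=0$ unless $S\subseteq\supp u$. Using \eqref{eq:change} and Cauchy--Schwarz again,
\[
\left|\E_\PP[g\Ind_A]\right|\le\sum_S\E_\QQ\left[|f_S|\,w_S\Ind_{w_S\le1}\right]
\le\|f\|_\QQ\left(\sum_S\E_\QQ\left[w_S^2\Ind_{w_S\le1}\right]\right)^{1/2}\le\sqrt\eta\,\|f\|_\QQ.
\]
Adding the last two displays proves the lemma.
\end{proof}

\begin{lemma}[Moments]\label{lem:moment}
Let $1\le|S|\le k$, $\rho:=|S|/(k+\sigma^2)$ and $s\in[0,1]$. Then
\[
\E_\QQ L_S^{1+s}=(1-\rho)^{-sm/2}(1-s^2\rho)^{-m/2}.
\]
\end{lemma}

\begin{proof}
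Fix $u$ with $S\subseteq\supp u$, so that $\E_\QQ L_S^{1+s}=\E_{\PP_u}L_S^s$. Under $\PP_u$ we can write
\[
Y=(k+\sigma^2)^{-1/2}\sum_{j\in S}X_j+\sqrt{1-\rho}\,Z,
\]
where $Z\sim\cN(0,I_m)$ is independent of $X_S$. Dividing the conditional density of $Y$ given $X_S$ by the standard Gaussian density,
\[
L_S=(1-\rho)^{-m/2}\exp\left(\tfrac12\|Y\|^2-\tfrac12\|Z\|^2\right)=(1-\rho)^{-m/2}\exp\left(\tfrac12\ip{Y+Z,Y-Z}\right).
\]
The vectors $Y\pm Z$ are independent, with i.i.d.\ centered Gaussian entries of variance $2(1\pm\sqrt{1-\rho})$. So the exponent equals $\sqrt\rho\,\ip{G,G'}$ for independent $G,G'\sim\cN(0,I_m)$. Finally, $\E e^{t\ip{G,G'}}=\E e^{t^2\|G\|^2/2}=(1-t^2)^{-m/2}$ for $|t|<1$, and we take $t=s\sqrt\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}(a)]
Here $\theta<1/2$ and $r/(1-\eps)<r_*$. Take $D=\lfloor\eps k\rfloor$ and $s=\min\{1,\sqrt\theta/(1-\sqrt\theta)\}$. Substitution shows that
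\[
r_*=\frac2{1+s}-\frac{2\theta}s
\]
both for $\theta<1/4$ and for $1/4\le\theta<1/2$. By Lemma~\ref{lem:trunc}, it is enough to show $\eta\to0$.

For $|S|=\ell\le D$ we have $\rho\le\ell/k\le\eps$, and $-\log(1-y)\le y/(1-\eps)$ for $y\in[0,\eps]$. We also have $p_S\le(k/n)^\ell$ and $\sum_{|S|=\ell}p_S=\binom k\ell\le k^\ell$. Lemma~\ref{lem:moment} now gives
\[
\eta\le\sum_{\ell\ge1}\gamma^\ell,\qquad\text{where }\gamma:=k\left(\frac kn\right)^s\exp\left(\frac{s(1+s)m}{2(1-\eps)k}\right).
\]
Since
\[
\frac{\log\gamma}{\log n}\to\theta-s(1-\theta)+\frac{s(1+s)r}{2(1-\eps)}=\frac{s(1+s)}2\left(\frac r{1-\eps}-r_*\right)<0,
\]
we have $\gamma\to0$, and hence $\eta\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reg}(b): Upper Bound}

\begin{proof}[Proof of Theorem~\ref{thm:reg}(b)]
Since $0\le r_*<\min\{r,2\}$, we can fix $a>0$ with $r_*<a^2<\min\{r,2\}$. Let $c:=\min\{2a,\sqrt2\}$, so that $c>a$. By the standard Gaussian tail estimate,
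\begin{align*}
q&:=\Pr\big(\cN(0,1)\ge c\sqrt{\log n}\big)=n^{-c^2/2+o(1)},\\
q'&:=\Pr\big(\cN(0,1)\ge(c-a)\sqrt{\log n}\big)=n^{-(c-a)^2/2+o(1)}.
\end{align*}
The test computes $z:=X^\top Y/\|Y\|$ and $T:=|\{j:z_j\ge c\sqrt{\log n}\}|$, and declares $\PP$ if $T\ge nq+kq'/2$. Under $\QQ$ we have $z\sim\cN(0,I_n)$, so $T\sim\Bin(n,q)$.

Now consider $\PP_u$, and let $\bar u:=u/\sqrt{k+\sigma^2}$. Given $Y$, the rows of $X$ are independent, and row $i$ has law $\cN(Y_i\bar u,I_n-\bar u\bar u^\top)$. So $z$ has conditional law $\cN(\|Y\|\bar u,I_n-\bar u\bar u^\top)$. Let $\xi\sim\cN(0,1)$ be independent of everything else. Then $G:=z-\|Y\|\bar u+\xi\bar u$ has law $\cN(0,I_n)$, and
\[
z=G+\frac{\|Y\|-\xi}{\sqrt{k+\sigma^2}}\,u.
\]
The coefficient of $u$, divided by $\sqrt{\log n}$, converges in probability to $\sqrt r>a$. Thus, with probability $1-o(1)$,
\[
T\ge T':=\left|\left\{j:G_j+au_j\sqrt{\log n}\ge c\sqrt{\log n}\right\}\right|.
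\]
The count $T'$ is a sum of independent indicators. Its mean is $nq+k(q'-q)=nq+(1-o(1))kq'$, and its variance is at most $nq+kq'$.

By Chebyshev's inequality, both errors tend to $0$ if $nq+kq'=o((kq')^2)$. Since $c^2\le2$, this follows from
\begin{equation}\label{eq:exponents}
2\theta-(c-a)^2>1-c^2/2.
\end{equation}
If $c=2a$, then \eqref{eq:exponents} reads $a^2>1-2\theta$. This holds because $r_*\ge1-2\theta$; for $\theta<1/4$ the difference is $(1-2\sqrt\theta)^2$. Otherwise $c=\sqrt2$ and $a^2>1/2$, and \eqref{eq:exponents} reads $a^2>2(1-\sqrt\theta)^2$. The right side equals $r_*$ if $\theta<1/4$ and is at most $1/2$ if $\theta\ge1/4$, so the inequality holds in this case too.
\end{proof}

\end{document}
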